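# A short proof of Yakovlev's formula for the cylinder contributions to the volume of $\mathcal H(2g-2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yakovlev determined the contribution of $n$-cylinder square-tiled surfaces to the Masur–Veech volume of $\mathcal H(2g-2)$. We give a short proof that uses only textbook results. We count all square-tiled surfaces at once, connected or not, with a weight depending on their cone angles. The generating function is an explicit infinite product, and giving each cylinder a weight $u$ raises this product to the power $u$. Yakovlev's formula is the leading asymptotic term of this exact identity.

## 1. Introduction

### 1.1. The theorem

A square-tiled surface is obtained from finitely many unit squares by gluing right sides to left sides and top sides to bottom sides by translations. A *marked surface* $X$ is such a surface, possibly disconnected or empty, together with a set of marked vertices. This set must contain every vertex of angle greater than $2\pi$ and meet every connected component. Isomorphisms are bijections between squares that respect the gluings and the set of marked vertices. We write $N(X)$ for the number of squares.

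If the marked vertices have angles $2\pi\mu_1,\dots,2\pi\mu_\ell$, the partition $\mu$ is the *profile* of $X$. Exactly $|\mu|=\mu_1+\dots+\mu_\ell$ horizontal rays leave the marked vertices to the right. Stopped at the first marked vertex they meet, these rays are the *saddle connections*. They cut $X$ into $n(X)$ *cylinders*, each a stack of $h\ge1$ cyclic rows of $L\ge1$ squares. Every cylinder has a saddle connection on its bottom, so $n(X)\le|\mu|$.

For $g\ge1$, the square-tiled surfaces in $\mathcal H(2g-2)$ are the connected marked surfaces of profile $(2g-1)$. Let $\mathrm{ST}_{g,n}(N)$ be the number of their isomorphism classes with $n$ cylinders and at most $N$ squares. The $n$-cylinder contribution to the Masur–Veech volume is
$$
\operatorname{Vol}_n(2g-2)=4g\lim_{N\to\infty}\frac{\mathrm{ST}_{g,n}(N)}{N^{2g}} .
$$

**Theorem A** (Yakovlev [Y, Theorem 1.1]). *The limit exists, and $\operatorname{Vol}_n(2g-2)=\frac{2(2\pi)^{2g}}{(2g-1)!}\,a_{g,n}$ with $a_{g,n}\in\mathbb Q$. The series*
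$$
\mathcal C(t,u)=1+\sum_{g\ge1}\Big(\sum_{n=1}^g a_{g,n}u^n\Big)(2g-1)\,t^{2g}\tag{1}
$$
*satisfies, for all $g\ge0$,*
$$
\frac1{(2g)!}[t^{2g}]\,\mathcal C(t,u)^{2g}=[t^{2g}]\left(\frac{t/2}{\sin(t/2)}\right)^{u}.\tag{2}
$$

### 1.2. Previous work

Eskin and Okounkov [EO] computed total volumes of strata using characters of symmetric groups. Sauvaget [Sa] obtained the case $u=1$ of (2) by intersection theory. The one-cylinder contributions were found by Delecroix, Goujard, Zograf and Zorich [DGZZ].

The only proof of Theorem A that I know is Yakovlev's. It counts one-vertex metric ribbon graphs and has five steps:

1. piecewise polynomiality of the counts, from the theory of lattice points in families of polytopes;
2. a wall-crossing bijection for metric plane trees;
3. a reduction to genus zero by the Chapuy–Féray–Fusy bijection;
4. a recursion for the numbers of trees on the walls, solved by a series in infinitely many variables;
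5. an asymptotic summation over the cylinder parameters.

The tree counts in steps 2 and 4 are also given by a formula of Kochetkov [K], proved bijectively by Lu and Song [LS]. That formula does not replace the other steps. Duryev, Goujard and Yakovlev [DGY] note that some of these ribbon graph counts can be recovered from Hurwitz theory.

### 1.3. What is new

We replace all five steps by one exact identity and one elementary upper bound. Put
$$
\theta_k=e^{kz/2}-e^{-kz/2},\qquad \theta_\mu=\theta_{\mu_1}\cdots\theta_{\mu_\ell}.
$$

**Theorem B.** *In $\mathbb Q[u][[q,z]]$,*
$$
\sum_X\frac{u^{n(X)}q^{N(X)}}{|\operatorname{Aut}X|}\cdot\frac{\theta_1^{|\mu|}\,\theta_\mu}{|\mu|!}
=\exp\left(u\sum_{L\ge1}\frac{\theta_L^2}{L}\,\frac{q^L}{1-q^L}\right).\tag{3}
$$
*Here $X$ runs over the isomorphism classes of all marked surfaces, and $\mu$ is the profile of $X$.*

The right side of (3) is the $u$-th power of
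$$
\prod_{h\ge1}\frac{(1-q^h)^2}{(1-q^he^z)(1-q^he^{-z})}.
$$
When $q\to1$ with $z$ suitably rescaled, this product tends to $\frac{t/2}{\sin(t/2)}$. On the left, only disjoint unions of surfaces from minimal strata survive. The factor $1/|\mu|!$ then produces the power $\mathcal C^{2g}$ through the binomial theorem. The argument needs no formula or polynomiality statement for ribbon graphs of a given genus.

To my knowledge, Theorem B with the parameter $u$ and this deduction of Theorem A are new. The following ingredients are borrowed.

- The operator in Section 2, its action on power sums and its expansion in conjugacy classes appear in Lascoux–Thibon [LT, §§3–4]. We prove everything we need about it.
- Up to normalization, the weights in (3) are the coefficients of the completed cycles of Okounkov–Pandharipande [OP]. Goujard and Möller [GM] combined completed cycles with cylinder decompositions to prove quasimodularity.
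- For $u=1$, identity (3) is a form of the one-point function of Bloch–Okounkov [BO]. Extracting volumes from the limit $q\to1$ follows [EO].

### 1.4. Notation and standard facts

For a sequence $f_1,f_2,\dots$ and a permutation $\sigma$ of a finite set, write $f_\sigma=\prod_c f_{|c|}$. The product is over the cycles $c$ of $\sigma$, fixed points included. We use three standard facts.

**Frobenius' formula** [M, I.2, I.3, I.7]. In variables $x_1,\dots,x_r$ with $r\ge N$, put
$$
p_k=\sum_i x_i^k,\qquad \Delta=\prod_{i<j}(x_i-x_j),\qquad s_\lambda=\det\big(x_i^{\lambda_j+r-j}\big)/\Delta .
$$
The $s_\lambda$ with $\lambda\vdash N$ form a basis of the homogeneous symmetric polynomials of degree $N$. So do the $p_\sigma$, with one $\sigma\in S_N$ of each cycle type. They are related by $p_\sigma=\sum_{\lambda\vdash N}\chi^\lambda(\sigma)s_\lambda$, where the $\chi^\lambda$ are the irreducible characters of $S_N$.

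**The exponential formula** [St, §5.1]. For weights that are multiplicative over components, the exponential generating function of all labelled objects is the exponential of that of the connected ones. In particular,
$$
\sum_{N\ge0}\frac1{N!}\sum_{\sigma\in S_N}f_\sigma=\exp\sum_{k\ge1}\frac{f_k}{k}.\tag{4}
$$

**The Hardy–Littlewood Tauberian theorem** [F, XIII.5]. Let $c_N\ge0$ and let $d$ be a positive integer. If $\delta^d\sum_N c_Ne^{-\delta N}\to c\in[0,\infty)$ as $\delta\to0^+$, then $N^{-d}\sum_{M\le N}c_M\to c/d!$.

## 2. An identity for permutations

For $A\subseteq\{1,\dots,N\}$, let $S_A\subseteq S_N$ be the subgroup fixing every point outside $A$. For $\gamma\in S_A$ and $d\ge 0$, put
$$
W(A,\gamma)=\frac{\theta_1^{|A|}\,\theta_{\gamma|A}}{|A|!},\qquad Q_d=\frac1{d!}\sum_{\beta\in S_d}\theta_\beta\,p_\beta ,
$$
where $\gamma|A$ is the restriction of $\gamma$ to $A$, and $Q_0=1$.

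**Lemma 1.** *For every $\alpha\in S_N$,*
$$
\sum_{\substack{A\text{ meeting every}\\ \text{cycle of }\alpha}}\ \sum_{\gamma\in S_A}W(A,\gamma)\,p_{\alpha\gamma}=\theta_\alpha\,Q_N .\tag{5}
$$

*Proof.* Put $y=e^z$, let $T_i$ be the substitution $x_i\mapsto yx_i$, and define
$$
Ef=y^{-r}\Big(f+\frac{y-1}{\Delta}\sum_{i=1}^rT_i(\Delta f)\Big).
$$
All monomials of $\Delta s_\lambda$ have the same exponents up to order. Hence $Es_\lambda=\eta_\lambda s_\lambda$ for some scalar $\eta_\lambda$.

*Step 1: the action of $E$ on $p_\alpha$.* Let $D_i=(T_i\Delta)/\Delta=\prod_{j\ne i}\frac{yx_i-x_j}{x_i-x_j}$. Partial fractions in $w$, followed by (4), give
$$
1+(y-1)\sum_i\frac{D_i}{1-x_iw}=\prod_j\frac{y-x_jw}{1-x_jw}
=y^r\exp\sum_{k\ge1}\frac{(1-y^{-k})p_kw^k}{k}
=y^r\sum_{d\ge0}y^{-d/2}Q_dw^d .
$$
Comparing coefficients of $w^d$, we get
$$
\mathbf 1_{d=0}+(y-1)\sum_iD_ix_i^d=y^{r-d/2}Q_d .
$$
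Since $T_ip_k=p_k+y^{k/2}\theta_kx_i^k$, we also have
$$
T_ip_\alpha=\sum_I y^{|I|/2}x_i^{|I|}\,\theta_{\alpha|I}\;p_{\alpha|I^c},
$$
where $I$ runs over the unions of cycles of $\alpha$. The last two formulas yield
$$
Ep_\alpha=\sum_I\theta_{\alpha|I}\,Q_{|I|}\;p_{\alpha|I^c}.\tag{6}
$$

*Step 2: $E$ is multiplication by a central element.* The element $\sum_A\sum_{\gamma\in S_A}W(A,\gamma)\,\gamma$, summed over **all** subsets $A$, is central in the group algebra of $S_N$. By Schur's lemma it acts on the irreducible representation $\lambda$ by a scalar $\kappa_\lambda$. Frobenius' formula therefore gives
$$
\sum_A\sum_{\gamma\in S_A}W(A,\gamma)\,p_{\alpha\gamma}=\sum_\lambda\kappa_\lambda\chi^\lambda(\alpha)s_\lambda,
\qquad
Ep_\alpha=\sum_\lambda\eta_\lambda\chi^\lambda(\alpha)s_\lambda .\tag{7}
$$
For $\alpha=\mathrm{id}$, both left sides equal $\sum_A\theta_1^{|A|}Q_{|A|}\,p_1^{N-|A|}$, the first by the definition of $W$ and the second by (6). Since $\chi^\lambda(\mathrm{id})\neq0$, it follows that $\kappa_\lambda=\eta_\lambda$ for all $\lambda$. So the two left sides in (7) agree for every $\alpha$.

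*Step 3: removing the cycles that $A$ misses.* Let $R(\alpha)$ denote the left side of (5). Sort the sets $A$ in (7) by the union $I$ of the cycles of $\alpha$ that they meet. Steps 1 and 2 give
$$
\sum_IR(\alpha|I)\;p_{\alpha|I^c}=\sum_I\theta_{\alpha|I}\,Q_{|I|}\;p_{\alpha|I^c}.
$$
By induction on $N$, with $r$ fixed, the terms with $|I|<N$ agree. Hence the terms with $|I|=N$ agree, which is (5). ∎

## 3. Proof of Theorem B

Call a marked surface *thin* if all its cylinders have height 1. Shrinking each cylinder vertically to a single row turns any marked surface into a thin one. Conversely, each row of a thin surface can be stretched to any height $h\ge1$. So a marked surface is the same thing as a thin surface with a positive integer attached to each row, and this correspondence respects isomorphisms.

Summing over the heights, we may restrict the left side of (3) to thin surfaces, provided we replace $u^{n(X)}q^{N(X)}$ by a product over the rows. A row of length $L$ contributes the factor
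$$
\xi_L=u\sum_{h\ge1}q^{hL}=\frac{u\,q^L}{1-q^L}.
$$

Now number the squares of $X$ from $1$ to $N$. Up to isomorphism, this can be done in $N!/|\operatorname{Aut}X|$ ways. A numbered square-tiled surface is a pair $\alpha,v\in S_N$, sending each square to its right and upper neighbour respectively. The rows are the cycles of $\alpha$. The commutator
$$
\gamma=\alpha^{-1}v\,\alpha\,v^{-1}
$$
moves down, right, up and left, so it turns by $2\pi$ around the lower right corner of a square. Its cycles of length $k$ thus correspond to the vertices of angle $2\pi k$.

Record the marking by the set $A$ of squares whose lower right corner is marked. Then:

- the unmarked vertices all have angle $2\pi$ if and only if $\gamma\in S_A$;
- the surface is thin if and only if every row has a marked vertex on its bottom, that is, $A$ meets every cycle of $\alpha$ (this also puts a marked vertex on every component);
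- the profile $\mu$ is the cycle type of $\gamma|A$, so $\theta_1^{|\mu|}\theta_\mu/|\mu|!=W(A,\gamma)$.

The left side of (3) is therefore
$$
\sum_{N\ge0}\frac1{N!}\sum_{\alpha\in S_N}\xi_\alpha
\sum_{\substack{A\text{ meeting every}\\ \text{cycle of }\alpha}}\ \sum_{\gamma\in S_A}W(A,\gamma)\cdot\#\{v\in S_N: v\alpha v^{-1}=\alpha\gamma\}.
$$
Fix $\alpha$, and let $\nu$ be the order of its centralizer. The number of solutions $v$ is $\nu$ if $\alpha\gamma$ has the cycle type of $\alpha$, and $0$ otherwise. So the sum over $A$ and $\gamma$ is $\nu$ times the coefficient of $p_\alpha$ in (5). The coefficient of $p_\alpha$ in $Q_N$ is $\theta_\alpha/\nu$, so this sum equals $\theta_\alpha^2$. By (4), the left side of (3) is
$$
\sum_{N\ge0}\frac1{N!}\sum_{\alpha\in S_N}\xi_\alpha\,\theta_\alpha^2=\exp\sum_{L\ge1}\frac{\xi_L\theta_L^2}{L}.\qquad∎
$$

## 4. Two facts about connected surfaces

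For a nonempty partition $\mu$, put
$$
Z_\mu(q,u)=\sum_{\substack{X\text{ connected}\\ \text{of profile }\mu}}\frac{u^{n(X)}q^{N(X)}}{|\operatorname{Aut}X|}.
$$
This is a polynomial in $u$ of degree at most $|\mu|$, with no constant term.

**Lemma 2.** *For fixed $\mu$ and $n$, the series $[u^n]Z_\mu(e^{-\delta},u)$ converges for all $\delta>0$ and is $O(\delta^{-|\mu|-1})$.*

*Proof.* Put $m=|\mu|$, and number the $m$ saddle connections and the $n$ cylinders. For each cylinder, list in order the saddle connections on its bottom and on its top. There are finitely many possible systems of lists, so we may fix one. The surface is then determined by the lengths $b_1,\dots,b_m$ of the saddle connections and by the height and twist of each cylinder. The lengths determine the circumferences $L_1,\dots,L_n$, and $\sum_i L_i=\sum_j b_j$.

A cylinder of circumference $L$ has at most $L$ twists. The sum over its twist and height is thus at most
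$$
\frac{L}{e^{\delta L}-1}\le\frac{e^{-\delta L/2}}{\delta},
$$
where we used $2\sinh(x/2)\ge x$ for $x\ge0$. So the surfaces with given lengths contribute at most $\delta^{-n}\prod_je^{-\delta b_j/2}$.

Form the graph whose vertices are the cylinders and whose edges are the saddle connections, each directed from the cylinder below it to the cylinder above it. This graph is connected because $X$ is. The top and bottom of a cylinder have equal length, so the $b_j$ form a flow conserved at every vertex. Such a flow is determined by its values on the $m-n+1$ edges outside a spanning tree. The total is therefore at most
$$
\delta^{-n}\Big(\sum_{b\ge1}e^{-\delta b/2}\Big)^{m-n+1}\le\delta^{-n}\,(2/\delta)^{m-n+1}=O(\delta^{-m-1}).\qquad∎
$$

**Lemma 3.** *If $X$ is connected of profile $(k)$, then $k$ is odd and $\operatorname{Aut}X$ is trivial.*

*Proof.* The commutator $\gamma$ is an even permutation and a $k$-cycle, so $k$ is odd.

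An automorphism that fixes a square, or a point of angle $2\pi$, is the identity. Hence $G=\operatorname{Aut}X$ acts faithfully by rotations around the marked vertex, and freely elsewhere. So $G$ is cyclic, and $X\to X/G$ is a covering of closed oriented surfaces that is unbranched outside one point. The monodromy around that point generates $G$. A loop around the only puncture of an oriented surface is a product of commutators, so its image in the abelian group $G$ is trivial. Thus $G$ is trivial. ∎

## 5. Proof of Theorem A

In (3) we set
$$
q=e^{-2\pi\varepsilon},\qquad z=\varepsilon t,\qquad\varepsilon\to0^+ .
$$
All limits and error terms are understood coefficient by coefficient in the formal variables.

**The right side.** We have $\theta_L^2=2\sum_{j\ge1}(Lz)^{2j}/(2j)!$. So the coefficient of $ut^{2j}$ in the exponent is a Riemann sum:
$$
\frac{2}{(2j)!}\,\varepsilon\sum_{L\ge1}\frac{(\varepsilon L)^{2j-1}}{e^{2\pi\varepsilon L}-1}
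\ \longrightarrow\ \frac2{(2j)!}\int_0^\infty\frac{x^{2j-1}\,dx}{e^{2\pi x}-1}=\frac{\zeta(2j)}{j\,(2\pi)^{2j}} .
$$
By Euler's product for the sine,
$$
\sum_{j\ge1}\frac{\zeta(2j)}{j}\Big(\frac t{2\pi}\Big)^{2j}=-\sum_{h\ge1}\log\Big(1-\frac{t^2}{4\pi^2h^2}\Big)=\log\frac{t/2}{\sin(t/2)} .
$$
The right side of (3) therefore tends to $\big(\frac{t/2}{\sin(t/2)}\big)^u$.

**The left side.** Apart from the factor $1/|\mu|!$, the weight of a numbered surface is multiplicative over components. Let $\mathcal B$ be the linear map $w^m\mapsto1/m!$. By the exponential formula, the left side of (3) is $\mathcal B(\exp F)$, where
$$
F=\sum_{\mu\neq\varnothing}Z_\mu(q,u)\,w^{|\mu|}\,\theta_1^{|\mu|}\theta_\mu .
$$
If $\mu$ has $\ell$ parts, then
$$
\theta_1^{|\mu|}\theta_\mu=\mu_1\cdots\mu_\ell\,z^{|\mu|+\ell}+\text{higher powers of }z .
$$
So only the finitely many $\mu$ with $|\mu|+\ell\le s$ contribute to $[z^s]F$. Together with the convergence in Lemma 2, this justifies our substitution.

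By Lemma 2, the contribution of such a $\mu$ to $[t^s]F$ is $O(\varepsilon^{s-|\mu|-1})$. It is always bounded, and it tends to $0$ unless $\ell=1$ and $\mu=(s-1)$. Hence
$$
F=\frac{C_\varepsilon(wt)-1}{w}+o(1),\qquad\text{where}\quad
C_\varepsilon(t)=1+\sum_{k\ge1}k\,\varepsilon^{k+1}Z_{(k)}(e^{-2\pi\varepsilon},u)\,t^{k+1}.
$$
The coefficients of $C_\varepsilon$ are bounded, so the error remains $o(1)$ after exponentiation. By the binomial theorem,
$$
[t^s]\,\mathcal B(\exp F)=\sum_{j=0}^s\frac{[t^s]\,(C_\varepsilon(t)-1)^j}{j!\,(s-j)!}+o(1)=\frac1{s!}[t^s]\,C_\varepsilon(t)^s+o(1).
$$

**Conclusion.** Comparing the two sides gives, for every $s\ge0$,
$$
\lim_{\varepsilon\to0^+}\frac1{s!}[t^s]\,C_\varepsilon(t)^s=[t^s]\left(\frac{t/2}{\sin(t/2)}\right)^u.\tag{8}
$$
The right side of (8) lies in $\mathbb Q[u]$ and has degree at most $s/2$. For $s\ge1$, the coefficient $[t^s]C_\varepsilon^s$ equals $s\,[t^s]C_\varepsilon$ plus an integer combination of products of lower coefficients of $C_\varepsilon$ whose indices sum to $s$. By induction on $s$, each $[t^s]C_\varepsilon$ therefore converges to an element of $\mathbb Q[u]$ of degree at most $s/2$.

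Each $Z_{(k)}$ is divisible by $u$, and it vanishes for even $k$ by Lemma 3. So $\mathcal C=\lim C_\varepsilon$ has the form (1), with rational coefficients
$$
a_{g,n}=\lim_{\varepsilon\to0^+}\varepsilon^{2g}\,[u^n]Z_{(2g-1)}(e^{-2\pi\varepsilon},u).
$$
Equation (8) with $s=2g$ is then (2).

Finally, by Lemma 3, the coefficient of $u^nq^N$ in $Z_{(2g-1)}$ is the unweighted number of square-tiled surfaces in $\mathcal H(2g-2)$ with $n$ cylinders and $N$ squares. The Tauberian theorem, with $\delta=2\pi\varepsilon$ and $d=2g$, gives
$$
\lim_{N\to\infty}\frac{\mathrm{ST}_{g,n}(N)}{N^{2g}}=\frac{(2\pi)^{2g}}{(2g)!}\,a_{g,n}.
$$
Multiplying by $4g$, we obtain $\operatorname{Vol}_n(2g-2)=\frac{2(2\pi)^{2g}}{(2g-1)!}\,a_{g,n}$. ∎
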